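\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calf}{\mathcal F}
\newcommand{\Fp}{\mathcal F_\phi^p}
\newcommand{\Finf}{\mathcal F_\phi^\infty}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\dist}{\operatorname{dist}}

\title[Traces on lattices of critical density]
{A short proof of the trace theorem for Fock spaces on lattices of critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the description, due to Buckley, Massaneda and
Ortega-Cerd\`a, of the traces of weighted Fock spaces on critical lattices. It shows
that a size condition and one condition on the discrete Cauchy transform suffice for
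every doubling weight and every $0<p\le\infty$. The conditions on the
Beurling-Ahlfors transform and its higher order analogues follow from these two.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the sequences $c=(c_\lambda)_{\lambda\in\Lambda}$ that arise by
restricting a function in a Fock space to a lattice $\Lambda$ of critical density. We
first explain the result and the idea of the proof for the classical weight.

For $0<p\le\infty$, the Bargmann-Fock space $\calf^p$ consists of the entire functions
$f$ for which $f(z)e^{-|z|^2}$ belongs to $L^p(\C)$. For $p\geq1$, Seip and Wallst\'en
\cite{Se,SW} showed that the traces on $\Lambda$ are exactly the sequences with
$(c_\lambda e^{-|\lambda|^2})\in\ell^p$ if and only if $\Lambda$ is uniformly separated
and has upper uniform density less than $2/\pi$. The square lattice
$$\Lambda=\sqrt{\pi/2}\,(\Z+i\Z)$$
has density equal to $2/\pi$, so size alone cannot describe the traces on it. Its
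Weierstrass function $\sigma$ satisfies $|\sigma(z)|\simeq e^{|z|^2}\dist(z,\Lambda)$,
see \cite{SW}. Throughout, $\pv\sum$ denotes the limit as $R\to\infty$ of the sum over
$|\lambda|<R$, and a condition involving such a limit includes its existence. In this
setting the result reads as follows.

\begin{thm}\label{classical}
Let $\Lambda=\sqrt{\pi/2}\,(\Z+i\Z)$. For $0<p<\infty$, a sequence $c$ is the trace of
a function in $\calf^p$ if and only if
\begin{itemize}
\item $\displaystyle\sum_{\lambda\in\Lambda}|c_\lambda|^pe^{-p|\lambda|^2}<\infty$ and
\item $\displaystyle\sum_{\lambda'\in\Lambda}\Bigl|\pv\sum_{\lambda\ne\lambda'}
\frac{c_\lambda}{\sigma'(\lambda)(\lambda-\lambda')}\Bigr|^p<\infty$.
\end{itemize}
It is the trace of a function in $\calf^\infty$ if and only if
\begin{itemize}
\item $\displaystyle\sup_{\lambda\in\Lambda}|c_\lambda|e^{-|\lambda|^2}<\infty$ and
\item $\displaystyle\sup_{\lambda'\ne0}\Bigl|-\frac{c_0}{\sigma'(0)\lambda'}
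+\pv\sum_{\lambda\ne0,\lambda'}\frac{c_\lambda}{\sigma'(\lambda)}
\Bigl(\frac1{\lambda-\lambda'}-\frac1\lambda\Bigr)\Bigr|<\infty$.
\end{itemize}
\end{thm}

For $1\le p\le\infty$ this is due to Buckley, Massaneda and Ortega-Cerd\`a \cite{BMOC},
except that for $p=1$ and $p=\infty$ they impose a third condition, on the discrete
Beurling-Ahlfors transform, whose kernel is $(\lambda-\lambda')^{-2}$. Their model was
the work of Levin and Ber on functions of exponential type \cite[Lecture 21]{Le}. They
also treat every subharmonic weight with doubling Laplacian, and there the number of
conditions depends on $p$, on the doubling constant and on a Muckenhoupt condition.
Their proof, the only one known to us, compares the Cauchy kernel with its Taylor
polynomial at a lattice point. Each Taylor coefficient produces a new transform, which
must either be assumed to be under control or be estimated by weighted
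Calder\'on-Zygmund theory.

We replace the Taylor polynomial by \emph{the Lagrange polynomial at several
neighbouring lattice points}. The error is just as small, but the coefficients are now
values of the Cauchy transform itself, so no other transform appears. The simplest
instance of this is the identity
$$\frac{\omega}{u^2}=\frac1{u-\omega}-\frac1u-\frac{\omega^2}{u^2(u-\omega)}.$$
With $u=\lambda-\lambda'$ and $\omega$ a generator of the square lattice, it writes the
Beurling-Ahlfors kernel as a difference of two Cauchy kernels plus a summable error.
Since extra nodes cost nothing, we may use so many that crude estimates suffice for any
doubling weight. One argument then covers all exponents. It uses no singular integral
theory, no interpolation of operators, no prior Lagrange expansion of $f$, and none of
the lemmas of \cite{BMOC}.

Several ingredients are borrowed. The contour in Section~4 is that of \cite{BMOC}. The
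remainder formula in Section~5 is classical, and the related device of dividing a
multiplier by several nearby zeros to gain decay is used by Marco, Massaneda and
Ortega-Cerd\`a \cite{MMO} to build peak functions. The result also agrees with the
theory of sampling with derivatives \cite{BS,EHR}: the two conditions control $f$ and a
first derivative of $f$ on $\Lambda$, and $\Lambda$ counted twice has more than the
critical density. We make no use of that theory.

Section~2 fixes the setting and proves the elementary estimates we need. Section~3
states the general theorems and deduces those of \cite{BMOC}. In Section~4 we identify
the discrete transforms with Laurent coefficients, and in Section~5 we interpolate the
Cauchy kernel. Section~6 completes the proofs.

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the weight, the
multiplier and $p$, and $X\simeq Y$ if also $Y\lesssim X$. Lebesgue measure is denoted
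by $m$, and $D(z,r)$ is the open disc with centre $z$ and radius $r$.

\section{Technical preliminaries}

The definitions in this section are those of \cite{Ch,MMO,BMOC}.

\subsection{Doubling measures}
Let $\phi$ be a continuous subharmonic function, not harmonic, such that
$\mu=\Delta\phi$ is doubling. This means that, for some $\kappa>0$,
$$\mu(D(z,2r))\le2^\kappa\mu(D(z,r))\qquad(z\in\C,\ r>0).$$
Let $\rho(z)$ be the radius for which $\mu(D(z,\rho(z)))=1$. Every disc has positive
mass, so a disc of mass one cannot contain the closure of another. Hence
\begin{equation}\label{lip}
|\rho(z)-\rho(w)|\le|z-w|.
\end{equation}
Let $d_\phi(z,w)$ be the infimum of $\int|d\zeta|/\rho(\zeta)$ over curves from $z$ to
$w$. After a length $u$ along such a curve, $\rho$ lies between $\rho(z)-u$ and
$\rho(z)+u$. Integrating, as one does for the quasihyperbolic metric \cite{GP}, gives
\begin{equation}\label{metric}
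d_\phi(z,w)\ge\log\Bigl(1+\frac{|z-w|}{\rho(z)}\Bigr),\qquad\text{and}\qquad
d_\phi(z,w)\le\frac{2|z-w|}{\rho(z)}\ \text{ if }|z-w|\le\frac{\rho(z)}2 .
\end{equation}
We put $h(z,w)=\rho(z)+|z-w|$. By \eqref{lip} and \eqref{metric},
\begin{equation}\label{h}
\rho(w)\le h(z,w)\le e^{d_\phi(z,w)}\rho(z).
\end{equation}

\subsection{Generalised Fock spaces and lattices}
For $0<p\le\infty$, the space $\Fp$ consists of the entire functions $f$ with
$fe^{-\phi}\in L^p(dm/\rho^2)$.

\begin{defn}
An entire function $g$ with zero set $\Lambda$ is a \emph{multiplier} for $\phi$, and
$\Lambda$ is a \emph{critical lattice}, if
\begin{itemize}
\item $|\lambda-\lambda'|\gtrsim\max\{\rho(\lambda),\rho(\lambda')\}$ for distinct
$\lambda,\lambda'\in\Lambda$,
\item there is $A\ge1$ with $d_\phi(z,\Lambda)<A$ for all $z\in\C$, and
\item $|g(z)|\simeq e^{\phi(z)}d_\phi(z,\Lambda)$ for all $z\in\C$.
\end{itemize}
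\end{defn}

Multipliers exist for every $\phi$ \cite[Theorem 17]{MMO}, and we fix one. Let $s(z)$
be the Euclidean distance from $z$ to $\Lambda$. The first inequality in
\eqref{metric} gives $s/\rho\le e^Ad_\phi(\cdot,\Lambda)$. The second gives
$d_\phi(\cdot,\Lambda)\le2As/\rho$ where $s\le\rho/2$, and this is trivial where
$s>\rho/2$. Therefore
\begin{equation}\label{g}
|g(z)|e^{-\phi(z)}\simeq\frac{s(z)}{\rho(z)}\lesssim1 .
\end{equation}
Letting $z\to\lambda\in\Lambda$ we find
$|g'(\lambda)|\simeq e^{\phi(\lambda)}/\rho(\lambda)$. Given a sequence $c$ we always
write $d_\lambda=c_\lambda/g'(\lambda)$, so that
\begin{equation}\label{cd}
|d_\lambda|/\rho(\lambda)\simeq|c_\lambda|e^{-\phi(\lambda)} .
\end{equation}

Put $r_\lambda=\delta\rho(\lambda)$ and $B_\lambda=D(\lambda,r_\lambda)$, where
$0<\delta\le1/9$ is so small that the doubled discs $2B_\lambda$ are pairwise disjoint.
Let $\Omega=\C\setminus\bigcup_\lambda B_\lambda$. Applying \eqref{lip} to $z$ and a
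nearest lattice point gives
\begin{equation}\label{omega}
\rho(z)\le(1+1/\delta)\,s(z)\qquad(z\in\Omega).
\end{equation}

\subsection{Discrete potentials}
Let $q=\min\{p,1\}$ and fix an integer $M>\kappa$ with $Mq\ge2$. For a sequence
$x=(x_\lambda)_{\lambda\in\Lambda}$ define
$$Px(z)=\sum_{\lambda\in\Lambda}K(z,\lambda)|x_\lambda|,\qquad
K(z,\lambda)=\frac{\rho(\lambda)\rho(z)^M}{h(z,\lambda)^{M+1}} .$$

\begin{lemma}\label{potential}
If $x\in\ell^p$, then $Px$ is bounded and belongs to $L^p(dm/\rho^2)$.
\end{lemma}

\begin{proof}
This is Schur's test. If $h(z,\lambda)\le2^k\rho(z)$ then
$B_\lambda\subset D(z,2^{k+1}\rho(z))$, by \eqref{h}. By doubling, this disc has mass
at most $2^{(k+1)\kappa}$, while each of the disjoint discs $B_\lambda$ has mass
$\gtrsim1$. So there are $\lesssim2^{k\kappa}$ such points $\lambda$. Since
$K(z,\lambda)\le(\rho(z)/h(z,\lambda))^M$, we get
\begin{equation}\label{row}
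\sum_{\lambda\in\Lambda}K(z,\lambda)\lesssim\sum_{k\ge0}2^{k(\kappa-M)}\lesssim1 .
\end{equation}
Thus $Px$ is bounded, which settles $p=\infty$. For $p<\infty$ we have
$Px(z)^p\lesssim\sum_\lambda K(z,\lambda)^q|x_\lambda|^p$. This follows from H\"older's
inequality and \eqref{row} if $p>1$, and from subadditivity of $u\mapsto u^p$ if
$p\le1$. Finally, $Mq\ge2$ and
$h(z,\lambda)\ge\max\{\rho(z),\rho(\lambda),|z-\lambda|\}$, so
\[
\int_\C K(z,\lambda)^q\frac{dm(z)}{\rho(z)^2}
\le\int_\C\frac{\rho(\lambda)^q\,dm(z)}{\max\{\rho(\lambda),|z-\lambda|\}^{2+q}}
=\pi+\frac{2\pi}q .\qedhere
\]
\end{proof}

\section{Statement of the main results}

For $n\ge1$ and $\lambda'\in\Lambda$ let
$$T_n^R(\lambda')=\sum_{\lambda\ne\lambda',\ |\lambda|<R}
\frac{c_\lambda}{g'(\lambda)(\lambda-\lambda')^n},\qquad
T_n(\lambda')=\lim_{R\to\infty}T_n^R(\lambda').$$
Thus $T_1$ and $T_2$ are the discrete Cauchy and Beurling-Ahlfors transforms of $d$.

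\begin{thm}\label{finite}
Let $\Lambda$ be the critical lattice of a multiplier $g$, and let $0<p<\infty$. A
sequence $c$ is the trace on $\Lambda$ of a function in $\Fp$ if and only if
\begin{itemize}
\item[(a)] $\displaystyle\sum_{\lambda\in\Lambda}|c_\lambda|^pe^{-p\phi(\lambda)}<\infty$
and
\item[(b)] $\displaystyle\sum_{\lambda'\in\Lambda}|T_1(\lambda')|^p<\infty$.
\end{itemize}
Moreover, every trace satisfies, for all $n\ge2$,
\begin{itemize}
\item[(c$_n$)] $\displaystyle\sum_{\lambda'\in\Lambda}
|\rho(\lambda')^{n-1}T_n(\lambda')|^p<\infty$.
\end{itemize}
\end{thm}

When $p=\infty$ we assume, as in \cite{BMOC}, that $0\in\Lambda$.

\begin{thm}\label{infinite}
Let $\Lambda\ni0$ be the critical lattice of a multiplier $g$. A sequence $c$ is the
trace on $\Lambda$ of a function in $\Finf$ if and only if
\begin{itemize}
\item[(a)] $\displaystyle\sup_{\lambda\in\Lambda}|c_\lambda|e^{-\phi(\lambda)}<\infty$
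and
\item[(b)] $\displaystyle\sup_{\lambda'\ne0}\Bigl|-\frac{c_0}{g'(0)\lambda'}
+\pv\sum_{\lambda\ne0,\lambda'}\frac{c_\lambda}{g'(\lambda)}
\Bigl(\frac1{\lambda-\lambda'}-\frac1\lambda\Bigr)\Bigr|<\infty$.
\end{itemize}
Moreover, every trace satisfies, for all $n\ge2$,
\begin{itemize}
\item[(c$_n$)] $\displaystyle\sup_{\lambda'\in\Lambda}
|\rho(\lambda')^{n-1}T_n(\lambda')|<\infty$.
\end{itemize}
\end{thm}

Theorem~\ref{classical} is the case $\phi(z)=|z|^2$, $g=\sigma$, in which $\rho$ is
constant.

These two statements contain all the trace theorems of \cite{BMOC} (Theorems 2 and
9--13 in the arXiv version). There the traces are characterised by (a) and (b) together
with
\begin{itemize}
\item nothing more, if $p=2$;
\item (c$_2$), if $p=1$, or if $p=\infty$ and the weight is the classical one;
\item nothing more or (c$_2$), according as $\rho^{p-2}$ is or is not an $A_p$ weight,
if $1<p<2$, or if $2<p<\infty$ and $t>1/2$;
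\item (c$_2$), \dots, (c$_N$) for some integer $N>1/t$, in the remaining cases.
\end{itemize}
Here $t\in(0,1)$ is an exponent from \cite{Ch} that depends on the doubling constant.
Each of these lists is sufficient because it includes (a) and (b), and is necessary
because every (c$_n$) is. For $p=1$ the conditions in \cite{BMOC} are written without
principal values. This makes no difference, since separation gives
$\rho(\lambda')^{n-1}|d_\lambda|/|\lambda-\lambda'|^n\le C_n|d_\lambda|/\rho(\lambda)$,
and so the series converge absolutely under (a). The weighted bound for the discrete
Beurling-Ahlfors transform, an auxiliary result of \cite{BMOC}, is neither needed nor
reproved here.

\section{Representation formulas}

In this section $f\in\Fp$, $c=f|\Lambda$ and $F=f/g$. At $\lambda\in\Lambda$ we write
the Laurent expansion of $F$ as
\begin{equation}\label{laurent}
F(z)=\frac{d_\lambda}{z-\lambda}-\sum_{n\ge1}\tau_n(\lambda)(z-\lambda)^{n-1},
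\end{equation}
and we put $F^*_\lambda=\max_{\partial B_\lambda}|F|$.

\begin{lemma}\label{size}
The function $F$ is bounded on $\Omega$, and $F^*\in\ell^p$. If $p<\infty$, then
$F(z)\to0$ as $z\to\infty$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $z\in\Omega$ and $U_z=D(z,s(z)/2)$. For $w\in U_z$ we have $s(w)\ge s(z)/2$, and
$\rho(w)\lesssim s(z)$ by \eqref{lip} and \eqref{omega}. So
$|F|\lesssim|f|e^{-\phi}$ on $U_z$ by \eqref{g}, which settles $p=\infty$. If
$p<\infty$, the subharmonicity of $|F|^p$ on $U_z$ gives
$$|F(z)|^p\lesssim\frac1{s(z)^2}\int_{U_z}|F|^p\,dm
\lesssim\int_{U_z}|f|^pe^{-p\phi}\frac{dm}{\rho^2}.$$
The right side is bounded. It tends to $0$ as $z\to\infty$, because
$s(z)\le s(0)+|z|$ and so $U_z$ leaves every compact set. For $z\in\partial B_\lambda$
we have $U_z\subset2B_\lambda$, and these discs are disjoint. Hence $F^*\in\ell^p$.
\end{proof}

\begin{lemma}\label{coeff}
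Let $\lambda'\in\Lambda$. If $p<\infty$ or $n\ge2$, then $T_n(\lambda')$ exists and
equals $\tau_n(\lambda')$. If $p=\infty$, then
$T_1^R(\lambda')-T_1^R(0)\to\tau_1(\lambda')-\tau_1(0)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $R>\max\{\rho(0),4|\lambda'|\}$, and consider the discs $B_\lambda$ that meet the
circle $|\zeta|=R$. On this circle $\rho\le2R$, so these discs satisfy
$\rho(\lambda)\le2R+\delta\rho(\lambda)$, whence $r_\lambda\le R/4$. In particular
there are finitely many of them. For each one the circle enters $B_\lambda$ and leaves
$2B_\lambda$, so it has length at least $r_\lambda$ inside $2B_\lambda$. The sum of
their radii is therefore at most $2\pi R$.

Replace the arc of the circle inside each such $B_\lambda$ by an arc of
$\partial B_\lambda$, taking the outer arc if $|\lambda|<R$ and the inner arc otherwise.
We obtain a Jordan curve $\gamma_R\subset\Omega\cap\{|\zeta|\ge R/2\}$ of length
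$\lesssim R$, which encloses precisely the lattice points with $|\lambda|<R$. By the
residue theorem,
$$T_n^R(\lambda')-\tau_n(\lambda')
=\frac1{2\pi i}\int_{\gamma_R}\frac{F(\zeta)\,d\zeta}{(\zeta-\lambda')^n}
=O\Bigl(R^{1-n}\max_{\gamma_R}|F|\Bigr).$$
The first assertion now follows from Lemma~\ref{size}. For the second, take $n=1$ and
subtract the same identity at the origin. The kernel becomes
$\lambda'/(\zeta(\zeta-\lambda'))$, so the integral is $O(1/R)$.
\end{proof}

\section{Interpolation of the Cauchy kernel}

We first choose the nodes. Let $z\in\C$. The function $d_\phi(z,\cdot)$ is continuous
and unbounded, by \eqref{metric}, so for $j=1,\dots,M$ it takes the value $2jA$ at some
point. Within $d_\phi$-distance less than $A$ of that point there is a lattice point
$\nu_j$, and then
$$(2j-1)A<d_\phi(z,\nu_j)<(2j+1)A.$$
Thus $S(z)=\{\nu_1,\dots,\nu_M\}$ has exactly $M$ elements. Applying \eqref{h} with the
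two points in either order gives
\begin{equation}\label{near}
\rho(\nu)\simeq h(z,\nu)\simeq\rho(z)\qquad(\nu\in S(z)).
\end{equation}
Consequently, by the triangle inequality and separation,
\begin{equation}\label{far}
h(z,\lambda)\le h(z,\nu)+|\nu-\lambda|\lesssim|\nu-\lambda|
\qquad(\nu\in S(z),\ \lambda\in\Lambda\setminus\{\nu\}).
\end{equation}

The next estimate is the main step. It involves only finite sums.

\begin{lemma}\label{key}
Let $a\in\C$, let $(d_\lambda)_{\lambda\in\Lambda}$ be finitely supported, and put
$$f(z)=g(z)\Bigl(a+\sum_\lambda\frac{d_\lambda}{z-\lambda}\Bigr),\qquad
b_\nu=a+\sum_{\lambda\ne\nu}\frac{d_\lambda}{\nu-\lambda}\quad(\nu\in\Lambda).$$
Then, for every $z\in\C$,
$$|f(z)|e^{-\phi(z)}\lesssim\sum_{\nu\in S(z)}|b_\nu|
+\sum_\lambda K(z,\lambda)\frac{|d_\lambda|}{\rho(\lambda)} .$$
\end{lemma}

\begin{proof}
For $z\in\Lambda$ this follows from \eqref{cd}, since $f(z)=g'(z)d_z$ and $K(z,z)=1$.
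Fix $z\notin\Lambda$ and write $S=S(z)$. The Lagrange polynomials
$$L_\nu(\zeta)=\prod_{\nu'\in S\setminus\{\nu\}}\frac{\zeta-\nu'}{\nu-\nu'}
\qquad(\nu\in S)$$
add up to $1$, and $|L_\nu(z)|\lesssim1$ by \eqref{near} and \eqref{far}. From the
definition of $b_\nu$,
$$\frac{f(z)}{g(z)}=\sum_{\nu\in S}L_\nu(z)b_\nu+\sum_\lambda d_\lambda E_\lambda,
\qquad\text{where}\quad
E_\lambda=\frac1{z-\lambda}-\sum_{\nu\in S\setminus\{\lambda\}}
\frac{L_\nu(z)}{\nu-\lambda}.$$
Let $G=|g(z)|e^{-\phi(z)}$. Since $G\lesssim1$, it remains to show that
\begin{equation}\label{error}
G\,|E_\lambda|\lesssim\frac{\rho(z)^M}{h(z,\lambda)^{M+1}} .
\end{equation}
By \eqref{g} we have $G\lesssim\min\{1,|z-\lambda|/\rho(z)\}$, that is,
\begin{equation}\label{pole}
\frac G{|z-\lambda|}\lesssim\frac1{h(z,\lambda)} .
\end{equation}

If $\lambda\in S$, then \eqref{pole} and \eqref{far} give
$G|E_\lambda|\lesssim1/h(z,\lambda)$. This is \eqref{error}, because
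$h(z,\lambda)\simeq\rho(z)$.

If $\lambda\notin S$, then
$$\frac1{\zeta-\lambda}\Bigl(1-\prod_{\nu\in S}\frac{\zeta-\nu}{\lambda-\nu}\Bigr)$$
is a polynomial in $\zeta$ of degree $M-1$ that takes the value $1/(\nu-\lambda)$ at
each $\nu\in S$. It therefore equals $\sum_{\nu\in S}L_\nu(\zeta)/(\nu-\lambda)$, and so
$$E_\lambda=\frac1{z-\lambda}\prod_{\nu\in S}\frac{z-\nu}{\lambda-\nu}.$$
By \eqref{near} and \eqref{far}, each of the $M$ factors in the product has modulus
$\lesssim\rho(z)/h(z,\lambda)$. Together with \eqref{pole}, this gives \eqref{error}.
\end{proof}

\section{Proofs}

We prove Theorems~\ref{finite} and~\ref{infinite} together. By \eqref{cd}, condition
(a) says that $x_\lambda=d_\lambda/\rho(\lambda)$ defines a sequence in $\ell^p$. Put
$a_R=0$ if $p<\infty$ and $a_R=T_1^R(0)$ if $p=\infty$, and let
$$b^R_{\lambda'}=a_R-T_1^R(\lambda').$$
Given (a), condition (b) is equivalent to
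\begin{itemize}
\item[(b$^*$)] the limit $b_{\lambda'}=\lim_{R\to\infty}b^R_{\lambda'}$ exists for each
$\lambda'\in\Lambda$, and $b\in\ell^p$.
\end{itemize}
For $p<\infty$ this is a restatement. For $p=\infty$ we have $b_0^R=0$ and, when
$0<|\lambda'|<R$,
$$-b^R_{\lambda'}=-\frac{d_0}{\lambda'}
+\sum_{\lambda\ne0,\lambda',\ |\lambda|<R}d_\lambda
\Bigl(\frac1{\lambda-\lambda'}-\frac1\lambda\Bigr)-\frac{d_{\lambda'}}{\lambda'} .$$
The last term is bounded, since $|\lambda'|\gtrsim\rho(\lambda')$ by separation from
$0$.

\begin{proof}[Proof of the necessity]
Let $f\in\Fp$ and $c=f|\Lambda$. Cauchy's estimates on $\partial B_\lambda$ for the
coefficients in \eqref{laurent} give
$$|d_\lambda|/r_\lambda\le F^*_\lambda,\qquad
r_\lambda^{n-1}|\tau_n(\lambda)|\le F^*_\lambda .$$
By Lemma~\ref{size}, (a) holds and $\rho^{n-1}\tau_n\in\ell^p$ for every $n\ge1$.
Lemma~\ref{coeff} turns the latter into (c$_n$) for $n\ge2$. It also gives (b$^*$),
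with $b=-\tau_1$ if $p<\infty$ and $b=\tau_1(0)-\tau_1$ if $p=\infty$.
\end{proof}

\begin{proof}[Proof of the sufficiency]
Assume (a) and (b$^*$). For $R=1,2,\dots$ the entire function
$$f_R(z)=g(z)\Bigl(a_R+\sum_{|\lambda|<R}\frac{d_\lambda}{z-\lambda}\Bigr)$$
takes the value $c_\lambda$ at each lattice point with $|\lambda|<R$. By
Lemma~\ref{key},
\begin{equation}\label{final}
|f_R(z)|e^{-\phi(z)}\lesssim\sum_{\nu\in S(z)}|b^R_\nu|+Px(z).
\end{equation}
The function $Px$ is bounded, by Lemma~\ref{potential}. As $z$ ranges over a compact
set only finitely many nodes $\nu$ occur, by \eqref{near}, and $b^R_\nu$ converges for
each of them. Hence the $f_R$ are locally uniformly bounded. By Montel's theorem a
subsequence converges to an entire function $f$, and $f|\Lambda=c$.

By \eqref{near} we have $K(z,\nu)\simeq1$ for $\nu\in S(z)$. Passing to the limit in
\eqref{final} therefore gives
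$$|f|e^{-\phi}\lesssim Pb+Px,$$
and Lemma~\ref{potential} shows that $f\in\Fp$.
\end{proof}

\begin{rem}
The proof of the sufficiency uses (b) only at the nodes, and these can be chosen in any
subset $\Lambda'\subset\Lambda$ with $\sup_zd_\phi(z,\Lambda')<\infty$. It is thus
enough to check (b) for $\lambda'$ in such a subset, for instance in any sublattice of
finite index in Theorem~\ref{classical}.
\end{rem}

\end{document}
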